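\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal O}

\title{Complex structures on stabilized connected sums\\ of complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 2$ we construct a closed simply connected manifold $N$ whose connected sum with $m$ copies of $\CP^{2n}$ carries an integrable complex structure exactly when $m$ is odd.
\end{abstract}

\section{Introduction}

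A \emph{complex structure} on a manifold is an almost complex structure which is induced by a holomorphic atlas. Throughout, manifolds are oriented, diffeomorphisms and almost complex structures respect the orientation, and $mM$ is the connected sum of $m$ copies of $M$. Yau \cite[Problem 52]{Yau} asked whether every closed almost complex manifold of dimension at least six has a complex structure. We study this question for connected sums of projective spaces. Blowing up a point adds a summand $\overline{\CP^{2n}}$ to a complex manifold, but no comparable operation adds $\CP^{2n}$.

The Euler characteristic and the signature of a closed almost complex $4n$-manifold satisfy Hirzebruch's congruence \cite[p.\ 777]{Hirzebruch}
\begin{equation}\label{Eq:Hirzebruch}
 \chi\equiv(-1)^n\sigma \pmod 4 .
\end{equation}
Goertsches and Konstantis \cite{GK} proved that nothing else obstructs an almost complex structure on $m\CP^{2n}$, so that one exists precisely for odd $m$; see \cite{Yang} for extensions. We show that their criterion holds for complex structures as well, once a single summand independent of $m$ has been added.

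\begin{thm}\label{T:Main}
For every $n\geq2$ there is a closed simply connected $4n$-manifold $N$ such that $N\#m\CP^{2n}$ admits a complex structure if and only if $m$ is odd. More generally, for all $m,q,r\geq0$ the manifold
\[
 N\;\#\;m\CP^{2n}\;\#\;q\overline{\CP^{2n}}\;\#\;r(S^2\times S^{4n-2})
\]
admits a complex structure if and only if $m+r$ is odd.
\end{thm}

For $n=1$ no such $N$ exists. Indeed, on $N\#m\CP^2$ one has $c_1^2=5m+O(1)$ and $c_2=m+O(1)$, whereas compact complex surfaces satisfy $c_1^2\leq\max(2c_2,3c_2)$, see \cite{BHPV}. Theorem \ref{T:Main} shows that an obstruction of this kind does not exist for $n\geq 2$: if a linear inequality between Betti numbers and signature holds for all simply connected compact complex manifolds of dimension $2n$, then the manifolds $m\CP^{2n}$ violate it by at most a bounded amount. For $m\geq2$ the manifolds in the theorem have no K\"ahler structure (Remark \ref{R:Kaehler}). We are not able to remove the summand $N$, and we leave open whether $3\CP^4$ itself is complex.

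Earlier integrability results for connected sums belong mostly to complex dimension three. Examples are the manifolds of Kato \cite{Kato} and the sums $k(S^3\times S^3)$, see \cite{LuTian}. The recent complex structures on $S^6$ \cite{AC,Engel} have led to new ones on $\CP^3$ and $S^2\times S^4$ \cite{LLZ} and on $\CP^6$ \cite{LXX}. Our proof does not depend on them.

The proof goes as follows. Flipping a suitable rational curve turns a summand which is a sphere bundle over $S^2$ into a summand $\CP^d$. The main task is therefore to make $N\#b(S^2\times S^{2d-2})$ complex for fixed $N$ and large $b$, and we do this by induction on $d$. The product with $\CP^1$ has $2b$ unwanted homology classes, of degrees $4$ and $2d-2$. We remove them by two holomorphic surgeries, the first along elliptic curves and the second along Hopf surfaces created by the first.

The surgery is described in Section \ref{S:Hopf}. For elliptic curves in threefolds it is due to Tsuji \cite{Tsuji}, and Viaclovsky \cite[Theorem 4.2]{Viaclovsky} showed that it requires only a flat normal bundle. We keep his name for it and his strategy of extending the complex structure across a smooth model. In Section \ref{S:Curves} we find the curves which are needed in the resulting non-algebraic manifolds. Section \ref{S:Spheres} contains the induction, and Section \ref{S:Final} the proof of Theorem \ref{T:Main}.

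\section{Hopf transformations}\label{S:Hopf}

Write $\ee(t)=\exp(2\pi it)$, also for matrices. We call a submanifold $Z$ of codimension $k\geq2$ in a compact complex manifold $X$ \emph{flat} if it is a Hopf manifold $(\CC^a\setminus0)/(x\sim\ee(\tau)x)$, with $\operatorname{Im}\tau>0$, and its normal bundle has the form
\[
 \nu=\bigl((\CC^a\setminus0)\times\CC^k\bigr)\big/\,(x,s)\sim(\ee(\tau)x,\ee(B)s)
\]
for some matrix $B$. We need only $a=1,2$. By Atiyah's classification \cite{Atiyah}, an elliptic curve is flat if all indecomposable summands of its normal bundle have degree zero. The local model below is a quotient by a linear flow, as in \cite{LN,BM}.

\begin{prop}\label{P:Hopf}
\begin{enumerate}[label=(\alph*)]
\item If $Z\subset X$ is flat, there is a compact complex manifold $X'$ with a smooth hypersurface $H$ such that $X'\setminus H$ is biholomorphic to $X\setminus Z$. As a smooth manifold, $X'$ arises by replacing a tubular neighborhood $S^1\times S^{2a-1}\times D^{2k}$ of $Z$ by the tubular neighborhood $D^2\times S^{2a-1}\times S^{2k-1}$ of $H$.
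\item If $E\subset X$ is a flat elliptic curve, then this operation can be performed on $E\times\{0\}\subset X\times\CP^1$ in such a way that the closure of $E\times(\CP^1\setminus0)$ becomes a flat Hopf surface.
\end{enumerate}
\end{prop}

\begin{proof}
We treat both cases at once, with $Z=E$ in (b), by using an extra coordinate $v\in\CC$ which is to be omitted in (a). For a large integer $w$ let $t\in\CC$ act on $(\CC^a\setminus0)\times\CC^k\times\CC\times\CC$ by
\[
 t\cdot(x,s,v,\zeta)=\bigl(\ee(\tau t)x,\ \ee(t(B+w))s,\ \ee(t)v,\ \ee(-t)\zeta\bigr).
\]
The slice $\zeta=1$ identifies the quotient of $\{\zeta\neq0\}$ with $\nu\times\CC$. Every orbit meets $\{|x|=1\}$ in an orbit of the real flow $t=r/\tau$, $r\in\RR$. Along this flow $|\zeta|$ decreases and, as $w$ is large, $|(s,v)|$ increases, both at an exponential rate. Hence the quotient $W$ of $\{(s,v)\neq0\}$ is a complex manifold diffeomorphic to $\{|x|=|(s,v)|=1\}$, while $\nu\times\CC$ is diffeomorphic to $\{|x|=|\zeta|=1\}$. Put $H=\{\zeta=0\}\subset W$. The identity induces a biholomorphism
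\[
 \Phi\colon W\setminus H\longrightarrow(\nu\times\CC)\setminus(Z\times0),
\]
which takes punctured neighborhoods of $H$ to punctured neighborhoods of $Z\times0$.

Choose a smooth tubular neighborhood $\psi\colon\nu\to X$ inducing the identity on the normal bundle. Gluing in $W$ by means of $\psi$ and $\Phi$ is the surgery in the statement. Let $J_0$ be the complex structure of $\nu$ and $J$ the one pulled back by $\psi$; we use the same letters on $\nu\times\CC$. We have to extend $\Phi^*J$ over $H$.

Let $\delta_\e$ be multiplication by $\e$ in the fibers of $\nu$. In suitable local holomorphic coordinates on $X$ we have $\psi(x,s)=(x+O(|s|),s+O(|s|^2))$. Comparing $\delta_\e^{-1}\psi\delta_\e$ with the identity gives
\begin{equation}\label{Eq:Rescale}
 \delta_\e^*J-J_0=O\bigl(\e(1+|s|)^2\bigr),
\end{equation}
and the same bound for the first two derivatives, provided that $x$ stays in a compact set and the right hand side is small.

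Near a point of $H$ we obtain a chart of $W$ by setting one coordinate of $x$ equal to $1$. In it,
\[
 \Phi(x,s,v,\zeta)=\bigl(\ee(\tau t)x,\ \zeta^w\ee(tB)s,\ \zeta v\bigr),\qquad\text{where }\ee(t)=\zeta .
\]
Consider a point at which $\rho=|\zeta|$ is small, and choose the branch of $t$ with $|\ee(\tau)|\leq|\ee(\tau t)|\leq1$ at this point. Then $|t|=O(|\log\rho|)$. Write $\Phi=\delta_\e\circ\Psi$ with $\e=\rho^w$, so that $\Psi$ is given by the same formula with $(\zeta/\rho)^w$ in place of $\zeta^w$. At our point, $\Psi$, its derivatives of order at most three and the inverse of its Jacobian determinant are $O(\rho^{-c})$, with an exponent $c$ independent of $w$. By \eqref{Eq:Rescale}, the tensor
\[
 \Phi^*J-\Phi^*J_0=\Psi^*(\delta_\e^*J-J_0)
\]
and its first two derivatives are $O(\rho^{w-c'})$, again with $c'$ independent of $w$.

For large $w$, therefore, $\Phi^*J$ extends to an almost complex structure of class $C^2$ which agrees with that of $W$ along $H$. It is integrable by continuity, so by \cite{NW} it has holomorphic charts of class $C^1$. In these charts $H$ is a $C^1$ submanifold with complex tangent spaces, hence a complex hypersurface. Since $C^1$-diffeomorphic manifolds are diffeomorphic, this proves (a).

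In (b) we have $a=1$, and we can set $x=1$ everywhere. The remaining action is generated by $t=1/\tau$ and has the form $(s,v,\zeta)\mapsto(As,\lambda^{-1}v,\lambda\zeta)$ with $\lambda=\ee(-1/\tau)$. Put $y=1/v$. The coordinate on $\CP^1$ is $\zeta v=\zeta/y$, so the points with $y=0$ and $\zeta\neq 0$ make up $\nu\times\{\infty\}$. For the structure $J_0$, the closure $Z'=\{s=0\}$ of $E\times(\CP^1\setminus0)$ thus has the neighborhood
\[
 \bigl((\CC^2\setminus0)\times\CC^k\bigr)\big/\,(\zeta,y,s)\sim(\lambda\zeta,\lambda y,As)
\]
and is flat. Passing from $J_0$ to $J$ changes neither the complex structure of $Z'\setminus H$ nor its holomorphic normal bundle. These identifications extend continuously over $Z'\cap H$, and hence holomorphically.
\end{proof}

We call $X'$ a \emph{Hopf transform} of $X$ along $Z$. Its \emph{trace} is the cobordism
\[
 T=X\times[0,1]\ \cup\ D^2\times S^{2a-1}\times D^{2k}
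\]
from $X$ to $X'$. With integer coefficients, which we use throughout, $H_*(T,X)$ is freely generated by $D^2\times\mathrm{pt}$ and by $D^2\times S^{2a-1}$, whose boundary is $Z$. The two inclusions of $X\setminus Z=X'\setminus H$ into $T$ are homotopic along the real flow. Under this homotopy a small disk transverse to $H$ corresponds to $D^2\times\mathrm{pt}$.

\section{Curves in nearly rational manifolds}\label{S:Curves}

Let $d\geq3$ and $P=(\CP^1)^d$. We say that a subset of a complex manifold has codimension at least $c$ if it lies in a countable union of locally closed complex submanifolds of codimension at least $c$. A \emph{nearly rational manifold} is a compact connected complex manifold $X$, together with an open subset $X^\circ$ that is biholomorphically identified with an open subset of $P$, such that
\[
 \operatorname{codim}(X\setminus X^\circ)\geq1\qquad\text{and}\qquad\operatorname{codim}(P\setminus X^\circ)\geq2 .
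\]
By general position $X^\circ$ and $X$ are simply connected and $H_2(X^\circ)=H_2(P)=\ZZ^d$. We write the elements of this group as $e=(e_1,\dots,e_d)$, so that $c_1\cdot e=2\sum e_i$. The product $X\times\CP^1$ is nearly rational. So are blow-ups and Hopf transforms of $X$, if we remove the center from $X^\circ$.

A rational curve $f\colon\CP^1\to X$ is \emph{very free} if $f^*TX$ is ample. We recall two facts about a holomorphic map $f$ from a compact nodal curve $C$ to a complex manifold $X$ of dimension at least three. Here $B$ is an effective divisor on the smooth part of $C$.
\begin{enumerate}[label=(D\arabic*)]
\item If $H^1(f^*TX(-B))=0$, then $f$ extends to all small deformations of $(C,B)$, with $f|_B$ unchanged.
\item Suppose that $C$ is smooth, that $f|_B$ is an embedding, and that $H^1(f^*TX(-B-p-p'))=0$ for all $p,p'\in C$. Then a general small deformation of $f$ with the same restriction to $B$ is an embedding. It maps $C\setminus B$ into the complement of any given set of codimension at least two, and its image is not contained in any given set of codimension at least one.
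\end{enumerate}
See \cite[II.1, II.3]{Kollar}. The proofs apply to complex manifolds, with the Douady space in place of the Hilbert scheme: the deformations are unobstructed, the evaluation maps are submersions, and one applies Sard's theorem.

As an example, blow up a submanifold of a nearly rational manifold $X$, and let $p\in X^\circ$ be a point of the center. A general rational curve of class $(1,\dots,1)$ through $p$ lies in $X^\circ$, meets the center only at $p$, and is not tangent to it. On its proper transform the tangent bundle contains $\OO(2)^d(-p)$, so the proper transform is very free. We call it a \emph{crossing curve}. If the center is a point, $c_1$ has degree $d+1$ on it.

The next lemma also produces curves which cross the hypersurfaces of Section \ref{S:Hopf}. It is an elementary relative of Gournay's Runge theorem \cite{Gournay}. Let $\Delta\subset\CP^1$ be the unit disk.

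\begin{lem}\label{L:Runge}
Let $X$ be nearly rational, and let $f$ map a neighborhood of $\overline\Delta$ holomorphically into a coordinate chart of $X$. Then there is a very free rational curve $\CP^1\to X$ which is arbitrarily close to $f$ on $\overline\Delta$ and maps $\CP^1\setminus\Delta$ into $X^\circ$.
\end{lem}

\begin{proof}
After a small translation in the chart, $f(\partial\Delta)\subset X^\circ\cap\CC^d$. Let $\varphi$ be the change of coordinates from the chart to $\CC^d\subset P$, defined near $f(\partial\Delta)$. In the Sobolev space $W^{1,2}(\partial\Delta,\CC^d)$ let $L_k$ be the subspace of Fourier series containing only powers $z^j$ with $j\geq k$, and let $\Pi_k$ be the orthogonal projection onto it. The map $F(h)=\varphi\circ h$ is smooth near $f\in L_0$, and its derivative at $f$ is multiplication by a smooth invertible matrix function $G$. For $u\in L_k$,
\[
 \Pi_kG\,\Pi_0G^{-1}u=u-\Pi_kG\,(1-\Pi_0)G^{-1}u .
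\]
The Hankel operator $(1-\Pi_0)G^{-1}$ is compact on $L_0$, so its norm on $L_k$ tends to zero. We can thus fix $k\geq0$ such that $\Pi_kF$ is a submersion near $f$, and in particular open. Since polynomials are dense in $L_k$, there are $l>k$ and a disk $h\in L_0$, as close to $f$ as we wish, such that all components of $\Pi_kF(h)$ are polynomials of degree exactly $l$. Then $\varphi\circ h$ extends holomorphically to a map $\CP^1\setminus\Delta\to P$ whose components have poles of order $l$ at $\infty$.

This map and $h$ together form a holomorphic section of the complex manifold
\[
 \mathcal X=(\Delta\times X)\ \cup\ (\CP^1\times X^\circ)\ \cup\ \bigl((\CP^1\setminus\overline\Delta)\times P\bigr)
\]
over $\CP^1$. Every $u\in L_0$ for which $dF_h(u)$ contains no power above $z^{2l}$ defines a section of its normal bundle. The $1$-jet of that section at $\infty$ corresponds to the coefficients of $z^{2l}$ and $z^{2l-1}$. These can be prescribed, because $\Pi_k\,dF_h$ is onto. Hence the normal bundle is ample. By (D2), a general nearby section of $\mathcal X$ takes values in $X^\circ$ over $\CP^1\setminus\Delta$. It is the graph of the required curve.
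\end{proof}

By the \emph{slopes} of a vector bundle $V$ on a smooth curve of genus at most one we mean the quotients of degree by rank of its indecomposable summands. If all slopes are negative then $H^0(V)=0$, and if all are positive then $H^1(V)=0$, see \cite{Atiyah}. If $H^1(V)=0$, then all slopes are at least $-1$ by Riemann--Roch. The following is an application of the standard smoothing of combs \cite[II.7]{Kollar}, \cite[Section 2]{GHS}.

\begin{lem}\label{L:Comb}
Let $C_1,\dots,C_j$, $j\geq0$, be very free rational curves in a nearly rational manifold $X$, let $\beta=\sum[C_i]$, and let $A\subset X$ have codimension at least two.
\begin{enumerate}[label=(\alph*)]
\item Fix finitely many points of $X^\circ$ and a tangent line at each of them. If all $e_i$ are large, then $\beta+e$ is represented by a smooth rational curve which passes through these points with these tangent lines and otherwise misses $A$.
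\item Let $g\in\{0,1\}$. If all $e_i$ are large, then $\beta+e$ is represented by a smooth curve of genus $g$ which misses $A$, meets $X^\circ$, and whose normal bundle has all slopes at least $2\min(e_2,\dots,e_d)-j-2$.
\end{enumerate}
\end{lem}

\begin{proof}
By (D2) we may assume that the $C_i$ are embedded and disjoint, and that they contain points $o_i\in X^\circ$ different from the given ones. Let $G$ be a curve of genus $g$, where $g=0$ in (a). For large $e_i$, interpolation by meromorphic functions gives a map $f=(f_1,\dots,f_d)\colon G\to P$ of class $e$ with prescribed $1$-jets at finitely many points. We let it pass through the given points with the given tangents, and through each $o_i$ in a direction not tangent to $C_i$. By (D2), applied in $P$, we may assume that it is an embedding into $X^\circ$.

Attach the $C_i$ to $G$ at the points $o_i$. This gives a nodal curve $\Gamma$ of genus $g$ and an unramified map $f\colon\Gamma\to X$. Let $B$ consist of the given points, each counted twice, and let $\Theta$ be an effective divisor on $G$ away from the nodes. For $\deg\Theta=4$ and large $e_i$ we have $H^1(\Gamma,f^*TX(-B-\Theta))=0$. By (D1) we can smooth $\Gamma$ while keeping $f|_B$. On the smoothing, the slopes of $f^*TX(-B)$ are at least $3$ by semicontinuity, so (D2) applies. This proves everything except the bound in (b).

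The normal bundles of the smoothings specialize to the normal bundle $\nu_f$ of $\Gamma$. On each component, $\nu_f$ contains the normal bundle of that component as a subsheaf of full rank. In turn, the normal bundle of $G$ contains $\bigoplus_{i\geq2}f_i^*T\CP^1$. Hence $\nu_f|_G(-\Theta-\sum o_i)$ has no $H^1$ if $\deg\Theta=2\min(e_2,\dots,e_d)-j-1$. Neither have the bundles $\nu_f|_{C_i}$, so $H^1(\Gamma,\nu_f(-\Theta))=0$. The bound follows by semicontinuity.
\end{proof}

Let $C\subset X$ be a smooth curve of genus $g\leq1$ with normal bundle $\nu$. Given distinct points $p_i\in C\cap X^\circ$ and lines $\ell_i\subset\nu_{p_i}$, let $\nu'\subset\nu$ be the sheaf of sections whose value at each $p_i$ lies in $\ell_i$. Suppose that a smooth curve $R$ meets $C$ exactly at the $p_i$, with tangent lines projecting onto the $\ell_i$. Then $\nu'$ is the normal bundle of the proper transform of $C$ in the blow-up along $R$. We call $C$ \emph{adjustable} if the $p_i$ and $\ell_i$ can be chosen so that all slopes of $\nu'$ equal $g-1$. The proper transform then has normal bundle $\OO(-1)^{d-1}$ if $g=0$, and is flat if $g=1$. By Lemma \ref{L:Comb}(a), a \emph{single} rational curve $R$ adjusts any finite number of disjoint adjustable curves.

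\begin{lem}\label{L:Adjust}
\begin{enumerate}[label=(\alph*)]
\item If $d=3$ and all $e_i$ are large, the elliptic curves of Lemma \ref{L:Comb}(b) are adjustable.
\item Let $C$ and $C_0$ be very free rational curves in $X$ with $c_1\cdot C_0=d+1$, and let $g\in\{0,1\}$. Then some class $[C]+\e[C_0]+e$ with $\e\in\{0,1\}$ is represented by an adjustable curve of genus $g$ which misses a given set of codimension at least two.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that a curve meeting $X^\circ$ is adjustable if $\chi(\nu)=s(d-2)$ for an integer $s$ which exceeds all slopes of $\nu$. Take a line bundle $L$ of degree $s$ and put $V=\nu\otimes L^{-1}$. Then $H^0(V)=0$, and $h^1(V)=s(d-1)-\chi(\nu)=s$. By Serre duality, $H^1(V)$ is spanned by the functionals which evaluate a section of $V^*\otimes K$ on a vector at a point. The point may be required to lie in any given nonempty open set. So we can successively choose $s$ distinct points $p_i\in X^\circ$ and lines $\ell_i$ whose functionals form a basis.

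Let $V^+\supset V$ be obtained by allowing a simple pole in direction $\ell_i$ at each $p_i$. The connecting map $H^0(V^+/V)\to H^1(V)$ is an isomorphism. Thus $V^+$ has no cohomology, and all its slopes equal $g-1$. The same holds for $\nu'=V^+\otimes L(-\sum p_i)$.

In (a), $\nu$ has rank two and positive slopes, so $s=\deg\nu$ will do. In (b), a curve of class $\gamma$ has $\chi(\nu)=c_1\cdot\gamma+(d-3)(1-g)$. The numbers $\e(d+1)+2e_1$ cover all residues modulo $d-2$. Hence we can fix $\e$ and a large $e_1$ such that $d-2$ divides $\chi(\nu)$ whenever $e_2=\dots=e_d=k$ is a multiple of $d-2$. Let $k\to\infty$ in Lemma \ref{L:Comb}(b). The bundle $\nu$ has rank $d-1$, degree $2k(d-1)+O(1)$ and slopes at least $2k-O(1)$. Its slopes are therefore at most $2k+O(1)$, whereas $s=2k\frac{d-1}{d-2}+O(1)$.
\end{proof}

\section{Complex structures on $N\#b(S^2\times S^{2d-2})$}\label{S:Spheres}

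Let $X$ be a closed simply connected manifold of dimension $2d\geq6$. A \emph{sphere system} of rank $b$ in $X$ consists of disjoint oriented embedded spheres $S_1,\dots,S_b$ of dimension $2d-2$ with simply connected complement. Their normal bundles have unique oriented trivializations up to homotopy. Surgery on all of them gives a simply connected manifold $N$, the \emph{core} of the system.

Equivalently, the $S_i$ are the belt spheres of a cobordism from $N$ to $X$ which consists of $b$ handles of index two. By sliding these handles we can replace the classes $[S_i]$ by any other basis of the group they span, without changing the core. Since circles in $N$ are unknotted and unlinked, $X$ is the connected sum of $N$ and $b$ linear sphere bundles over $S^2$, with fibers $S_i$. If $N$ is not spin, the two framings of a circle are isotopic, so that $X\cong N\#b(S^2\times S^{2d-2})$.

\begin{lem}\label{L:Split}
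Let $I\subset\{1,\dots,b\}$, and let $C_j$, $j\in I$, be disjoint embedded $2$-spheres with normal bundles $\nu_j$, such that $C_j\cdot S_i=\delta_{ij}$ for all $i$. After an isotopy of the system, $X$ is the connected sum of a manifold $X_I$ and the sphere bundles $S(\nu_j\oplus\RR)$, $j\in I$, with zero sections $C_j$. The spheres $S_i$, $i\notin I$, form a system in $X_I$ with core $N$.
\end{lem}

\begin{proof}
The class $[C_j]$ is the sum of a section of the $j$-th sphere bundle and a spherical class from $N$. These classes are therefore represented by disjoint embedded spheres $C_j'$ such that $C_j'$ meets $S_j$ once transversally and misses the other $S_i$. The $C_j'$ are homotopic to the $C_j$ by the Hurewicz theorem, and ambient isotopic to them because $2d\geq6$. So we may assume $C_j'=C_j$.

Let $X_I$ be the result of surgery on the $S_j$, $j\in I$. What is left of $C_j$ is a disk in $X_I$ spanning the circle dual to $S_j$. Reversing the surgery inside a ball around this disk adds a linear sphere bundle of which $C_j$ is a section.
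\end{proof}

A sphere system in a nearly rational manifold $X$ is \emph{good} if $S_i\cdot e=0$ for all $e\in H_2(X^\circ)$ and there are very free rational curves $C_1,\dots,C_b$ with $C_j\cdot S_i=\delta_{ij}$. We call a pair $(N,b)$ \emph{realizable} if some nearly rational manifold has a good system of rank $b$ with core $N$. In that case $(N\#\overline{\CP^d},b)$ is realizable too, by blowing up a general point. Put
\[
 \widehat N=N\;\#\;\overline{\CP^d}\;\#\;(S^2\times\CP^{d-1}).
\]

\begin{prop}\label{P:Step}
Let $\dim N=2d\geq6$, and suppose that $(N,b+1)$ is realizable. Then
\begin{enumerate}[label=(\alph*)]
\item $(\widehat N\#c\,\CP^d,\ b-c)$ is realizable for $0\leq c\leq b$;
\item $(\widehat N\times S^2,\ 2b)$ is realizable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g=0$ in case (a) and $g=1$ in case (b). Blow up a general point of a manifold realizing $(N,b+1)$. Call the result $X$, and let $C_0$ be a crossing curve. Then $c_1\cdot C_0=d+1$ and $C_0\cdot S_i=0$ for all $i$. Lemma \ref{L:Adjust}(b) gives disjoint adjustable curves $E_1,\dots,E_b$ of genus $g$ with $E_j\cdot S_i=\delta_{ij}$. By Lemma \ref{L:Comb}(a) they are adjusted by one rational curve $R$ of class $[C_{b+1}]+\e[C_0]+e$. Since the numbers $\e(d+1)+2e_1$ cover all residues modulo $d$, we can arrange that $d$ divides the degree of the normal bundle $\nu_R$.

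By Lemma \ref{L:Split}, $R$ is the zero section of a summand $S(\nu_R\oplus\RR)$. Blowing up $R$ replaces this summand by the projective bundle of $\nu_R\oplus\CC$, as one sees by fiberwise inversion. Topologically, $\nu_R\oplus\CC$ is a sum of $d$ isomorphic line bundles, so the projective bundle is $S^2\times\CP^{d-1}$. Its orientation is immaterial, as it has an orientation reversing diffeomorphism. By (D2) we may move $C_1,\dots,C_b$ off $R$ and the $E_j$. Thus the blow-up $\widehat X$ has a good system $S_1,\dots,S_b$ with core $\widehat N$. We denote the proper transforms again by $E_j$; they still satisfy $E_j\cdot S_i=\delta_{ij}$.

(a) Each $E_j$ has normal bundle $\OO(-1)^{d-1}$, and by Grauert's theorem \cite{Grauert} it has a holomorphic tubular neighborhood. Let $\CC^*$ act on $(z,u)\in\CC^2\times\CC^{d-1}$ with weights $(1,-1)$. The total space of the normal bundle is $\{z\neq0\}/\CC^*$. The standard flip replaces it by $\{u\neq0\}/\CC^*$, and thereby $E_j$ by a copy of $\CP^{d-2}$. The result is again nearly rational. As a smooth operation, the flip replaces $(S^3\times D^{2d-2})/S^1$ by $(D^4\times S^{2d-3})/S^1$.

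Apply Lemma \ref{L:Split} to $E_1,\dots,E_c$ and flip these curves. The summand containing $E_j$ is the double of $(S^3\times D^{2d-2})/S^1$, so it becomes
\[
 \bigl(D^4\times S^{2d-3}\ \cup\ S^3\times D^{2d-2}\bigr)/S^1=S^{2d+1}/S^1 .
\]
The map $(z,u)\mapsto[\bar z:u]$ identifies this with $\CP^d$. It preserves the orientation, because along $\{z=0\}$ it conjugates exactly two complex coordinates. The spheres $S_{c+1},\dots,S_b$ form a good system with core $\widehat N\#c\,\CP^d$.

(b) Now the $E_j$ are flat elliptic curves. Apply Proposition \ref{P:Hopf}(b) to all $E_j\times\{0\}\subset\widehat X\times\CP^1$, and then Proposition \ref{P:Hopf}(a) to the resulting disjoint Hopf surfaces $Z_j$. We obtain a nearly rational manifold $X'$ of dimension $d+1$.

Put $M=\widehat N\times S^2$. Let $T_0$ be the product with $S^2$ of the cobordism from $\widehat N$ to $\widehat X$ whose belt spheres are the $S_i$. Let $T_1$ be the union of $T_0$ with the traces of the first $b$ transformations, and $T_2$ the union of $T_1$ with the traces of the other $b$. So $T_2$ is a simply connected cobordism from $M$ to $X'$. The relative homology groups of
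\[
 (T_0,M),\qquad (T_1,T_0),\qquad (T_2,T_1)
\]
are $\ZZ^b$ in degrees $2$ and $4$, in degrees $2$ and $3$, and in degrees $2$ and $5$, respectively, and vanish otherwise.

The image in $H_2(T_0,M)$ of a surface in $\widehat X\times S^2$ is given by its intersection numbers with the $S_i\times S^2$. The boundary map $H_3(T_1,T_0)\to H_2(T_0,M)$ therefore has the matrix $(E_j\cdot S_i)$ and is an isomorphism. Hence $H_*(T_1,M)$ consists of $H_2(T_1,T_0)$ and $H_4(T_0,M)$. The latter group is detected by intersection with the $S_i\times\{\infty\}$, which are not affected by the first transformations. Near $\widehat X\times\{\infty\}$ the surface $Z_j$ coincides with $E_j\times\CP^1$. So the boundary map $H_5(T_2,T_1)\to H_4(T_1,M)$ also has the matrix $(E_j\cdot S_i)$. We conclude that $H_*(T_2,M)$ is concentrated in degree two, where
\[
 H_2(T_2,M)\cong H_2(T_2,T_0)\cong\ZZ^{2b}.
\]

By Smale's theorem, a simply connected cobordism of dimension at least six, with simply connected ends and free relative homology, has a handle decomposition with one handle for each basis element \cite{Smale}, \cite[VIII.4]{Kosinski}. So $T_2$ consists of $2b$ handles of index two, and their belt spheres form a system in $X'$ with core $M$.

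It remains to show that the system can be chosen good. The intersection numbers with its spheres are the components of the map $H_2(X')\to H_2(T_2,T_0)$. The open set $U=(\widehat X\setminus\bigcup E_j)\times\CP^1\subset X'$ can be pushed into $T_0$, so this map factors through $H_2(X',U)$. As $U$ contains $(X')^\circ$, it vanishes on $H_2((X')^\circ)$. For each of the $2b$ transformations take a small holomorphic disk transverse to the new hypersurface at a general point. By the description of the trace, these disks map to a basis of $H_2(T_2,T_0)$. Lemma \ref{L:Runge} gives very free rational curves with the same classes in $H_2(X',U)$. After handle slides the spheres are dual to these curves.
\end{proof}

To start the induction we use the classification of Wall and Jupp \cite{Wall,Jupp}. It states that closed simply connected smooth $6$-manifolds with $H^3=0$ are determined by the free abelian group $H^2$, its cubic form, the linear form $p_1$ and the class $w_2$. Such data occur if and only if $W^3\equiv p_1W\pmod{48}$ for all integral lifts $W$ of $w_2$.

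\begin{lem}\label{L:Three}
Let $Y$ be a simply connected compact complex threefold with $H^3(Y)=0$. Let $E_1,\dots,E_b$ be disjoint flat elliptic curves whose classes are part of a basis of $H_2(Y)$, and let $K\subset H^2(Y)$ be their annihilator. Let $Y'$ be a Hopf transform along all $E_j$, with Hopf surfaces $H_j$. Then $H^3(Y')=0$, and restriction to the common open set gives an exact sequence
\[
 0\longrightarrow\textstyle\bigoplus_j\ZZ[H_j]\longrightarrow H^2(Y')\longrightarrow K\longrightarrow0 .
\]
The map onto $K$ preserves $c_1$, the cubic form and the linear form $p_1$.
\end{lem}

\begin{proof}
Let $U=Y\setminus\bigcup E_j$. Since the $[E_j]$ are independent, the Gysin sequence in $Y$ gives $H^2(U)=H^2(Y)$ and $H^1(U)=H^3(U)=0$. The Gysin sequence in $Y'$ then reads
\[
 0\to\textstyle\bigoplus H^0(H_j)\to H^2(Y')\to H^2(Y)\to\bigoplus H^1(H_j)\to H^3(Y')\to0 .
\]
The map to $H^1(H_j)=\ZZ$ is evaluation on the torus $\partial D^2\times S^1\times\mathrm{pt}$, which is parallel to $E_j$. So the map out of $H^2(Y)$ is onto, with kernel $K$. Both first Chern classes restrict to $c_1(U)$.

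A class $y\in K$ extends over the trace. By bordism invariance it has a preimage in $H^2(Y')$ with the same values $y^3$ and $p_1y$. The choice of preimage does not matter: since $H^2(H_j)=0$, the class $[H_j]$ has zero product with $H^2(Y')$, and $p_1[H_j]=3\sigma(H_j)=0$.
\end{proof}

\begin{prop}\label{P:Base}
There is a $6$-manifold $N_3$ such that $(N_3,b)$ is realizable for all $b\geq4$.
\end{prop}

\begin{proof}
Blow up a point of $(\CP^1)^3$. Lemma \ref{L:Adjust}(a), applied with a crossing curve, gives an adjustable elliptic curve $E_0$ having intersection number one with the exceptional divisor $D_0$. Make $E_0$ flat by blowing up a rational curve disjoint from $D_0$, and perform a Hopf transformation along it. Let $H$ be the new Hopf surface and $x$ its cohomology class. Finally blow up $b-4$ general points, and call the result $Y$. By Lemma \ref{L:Three}, $H^3(Y)=0$.

By the dual of the exact sequence in that lemma, $x^\perp\subset H_2(Y)$ is the quotient by $[E_0]$ of the second homology of $(\CP^1)^3$ blown up in all our centers. As $E_0\cdot D_0=1$, a basis of $x^\perp$ is given by any basis of $H_2(Y^\circ)=\ZZ^3$ together with crossing curves for the $b-3$ exceptional divisors other than $D_0$. We may add arbitrary elements of $\ZZ^3$ to the latter. Moreover, $\ZZ^3$ has bases with arbitrarily large entries, for instance the rows of the powers of a positive unimodular matrix. By Lemma \ref{L:Adjust}(a), $x^\perp$ therefore has a basis consisting of disjoint adjustable elliptic curves $E_1,\dots,E_b$.

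Lemma \ref{L:Runge} gives a very free rational curve on which $x$ has degree one. By Lemma \ref{L:Comb}(a), the $E_j$ are adjusted by a rational curve $R$ with $x\cdot R=1$, and we can prescribe $c_1(Y)\cdot R$ modulo $3$. Let $\widehat Y$ be the blow-up along $R$ and $c=c_1(\widehat Y)$. Then
\[
 c^3=c_1(Y)^3-2\,c_1(Y)\cdot R-2 .
\]
All our operations preserve the parity of $c_1^3$ and the value $c_1^3-p_1c_1=2c_1c_2=48$. So we can arrange that $c^3=6k$ for an integer $k$, and then $p_1c=6k-48$. On $\widehat Y$ we have $x^2=0$, and $x$ is represented by $H$ blown up in one point. Hence $c^2x=-1$ and $p_1x=-3$.

The proper transforms of the $E_j$ are flat, so $c$ vanishes on them. Together with a fiber of the new exceptional divisor, on which $c$ has degree one, they form a basis of $x^\perp\subset H_2(\widehat Y)$. Thus they are part of a basis of $H_2(\widehat Y)$, and their annihilator is $\ZZ x\oplus\ZZ c$. Let $Y'$ be a Hopf transform along them. Lift $x$ to $H^2(Y')$ and put $y=c_1(Y')+2kx$. By Lemma \ref{L:Three}, $H^3(Y')=0$, and $H^2(Y')$ has the basis $x,y,[H_1],\dots,[H_b]$. The cubic form and $p_1$ vanish whenever an argument is one of the $[H_j]$, and
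\begin{equation}\label{Eq:Invariants}
 x^3=x^2y=y^3=0,\quad xy^2=-1,\quad p_1x=-3,\quad p_1y=-48,\quad w_2\equiv y \bmod 2 .
\end{equation}

The data \eqref{Eq:Invariants} do not depend on $b$. They satisfy the congruence of Wall and Jupp, because those of $Y'$ do. So they define a manifold $N_3$, and $Y'\cong N_3\#b(S^2\times S^4)$. The radical of the trilinear cup product form is spanned by the $[H_j]$, and also by the classes of the $b$ spheres $S^4$. After handle slides we thus have a sphere system with core $N_3$ and $[S_j]=[H_j]$. It is good, because the $H_j$ miss $(Y')^\circ$ and Lemma \ref{L:Runge} applies to small disks transverse to them.
\end{proof}

\begin{thm}\label{T:Spheres}
For every $d\geq3$ there is a closed simply connected $2d$-manifold $N_d$ such that $(N_d,b)$ is realizable for all large $b$ if $d$ is odd, and for all large even $b$ if $d$ is even. In particular, $N_d\#b(S^2\times S^{2d-2})$ admits a complex structure for these $b$.
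\end{thm}

\begin{proof}
The case $d=3$ is Proposition \ref{P:Base}. Suppose that $N_d$ has been found. If $d$ is odd, take $N_{d+1}=\widehat{N_d}\times S^2$ and apply Proposition \ref{P:Step}(b).

If $d$ is even, put $M=\widehat{N_d}\times S^2$. The same proposition realizes $(M,b)$ for all large $b\equiv2\pmod4$. For $c\in\{0,1,2,3\}$ apply Proposition \ref{P:Step}(a) and then blow up $3-c$ points. Since $d+1$ is odd, $\overline{\CP^{d+1}}\cong\CP^{d+1}$. We obtain the rank $b-1-c$ and the core $N_{d+1}=\widehat M\#3\CP^{d+1}$, which does not depend on $c$. These ranks cover all large integers.

The last assertion holds because none of the $N_d$ is spin.
\end{proof}

\section{Complex structures on $N\#m\CP^{2n}$}\label{S:Final}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By Theorem \ref{T:Spheres} there is an even number $b_0\geq2$ such that $(N_{2n},b)$ is realizable for all even $b\geq b_0$. Define
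\[
 N=\widehat{N_{2n}}\;\#\;(b_0-2)\CP^{2n}.
\]
If $m+r$ is odd, then $b_0-1+m+r$ is even and at least $b_0$. Proposition \ref{P:Step}(a), with $c=b_0-2+m$, shows that $(N\#m\CP^{2n},r)$ is realizable. As $N$ is not spin, this gives a complex structure on $N\#m\CP^{2n}\#r(S^2\times S^{4n-2})$. It remains to blow up $q$ points.

Conversely, a summand $\CP^{2n}$ or $S^2\times S^{4n-2}$ changes $\chi-(-1)^n\sigma$ by $2$ modulo $4$, and a summand $\overline{\CP^{2n}}$ does not change it modulo $4$. The congruence \eqref{Eq:Hirzebruch} holds when $m+r$ is odd, so it fails when $m+r$ is even.
\end{proof}

For example, if $n=2$ one can take $b_0=6$, which gives
\[
 N=\Bigl(\bigl(N_3\#\CP^3\#(S^2\times\CP^2)\bigr)\times S^2\Bigr)\;\#\;(S^2\times\CP^3)\;\#\;\overline{\CP^4}\;\#\;4\CP^4 ,
\]
where $N_3$ is determined by \eqref{Eq:Invariants} and has the cohomology ring of $S^2\times\CP^2$.

\begin{rem}\label{R:Kaehler}
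For $n\geq2$, no closed manifold with two summands $\CP^{2n}$ is K\"ahler. To see this, suppose that $\omega$ is a K\"ahler class, and let $\theta$ be the derivation of the real cohomology which acts on $H^{p,q}$ by $i(p-q)$. Let $x_1,x_2\in H^2$ be the generators of the two summands, and write $\theta x_1=ax_1+y$ with $a\in\RR$ and $x_1y=0$. If $u\in H^2$ satisfies $x_1u=0$, then $yu=-x_1\theta u$. The two sides belong to different summands of $H^4$, so both vanish. Hence $y\omega=0$, and $y=0$ by the hard Lefschetz theorem.

Since the eigenvalues of $\theta$ are imaginary, it follows that $\theta x_1=0$. So $x_1$ has type $(1,1)$, and likewise $x_2$. By the hard Lefschetz theorem, $x_j\omega=a_jx_j^2$ with $a_j\neq0$. Thus $x_j^2\omega^{2n-2}=a_j^{2n-2}>0$ and $x_1x_2=0$, which contradicts the Hodge index theorem.
\end{rem}

\end{document}
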